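\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Sharp Order of Multiple Lattice Packings and Coverings\\ of the Plane with Convex Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $j$-fold lattice packing and covering densities of every convex disk $K$ satisfy
\[
j-Cj^{1/4}\le\delta_L^j(K)\le\vartheta_L^j(K)\le j+Cj^{1/4}
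\]
for all $j$, where $C$ is an absolute constant. The order $j^{1/4}$ is attained by every smooth disk of positive curvature. If the boundary is also analytic, we show that $j^{-1/4}(j-\delta_L^j(K))$ and $j^{-1/4}(\vartheta_L^j(K)-j)$ converge, and we give a variational formula for the limits.
\end{abstract}

\section{Introduction}

A \emph{convex disk} is a compact convex subset of $\R^2$ with interior points. We write $|S|$ for the area of a plane set or the length of a subset of the line, $B^2$ for the unit disk, and $d(\Lambda)$ for the determinant of a lattice $\Lambda$.

The translates of a convex disk $K$ by the vectors of $\Lambda$ form a \emph{$j$-fold lattice packing} when no coset $p+\Lambda$ has more than $j$ points in the interior of $K$. They form a \emph{$j$-fold lattice covering} when each coset has at least $j$ points in $K$. In both cases the density is $|K|/d(\Lambda)$. The supremum of the densities of such packings is denoted by $\delta_L^j(K)$, and the infimum of the densities of such coverings by $\vartheta_L^j(K)$. These numbers are affine invariants, and $\delta_L^j(K)\le j\le\vartheta_L^j(K)$. The basic question is how close to $j$ they are.

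\medskip
\noindent\textbf{Background.} Exact values are known in few cases, mostly for small $j$; see \cite{bmp,lagerungen}. An exception is the triangle, for which Sriamorn \cite{sriamorn} found the values $\frac{2j^2}{2j+1}$ and $\frac{2j+1}{2}$ for all $j$. Thus for triangles the distance from $j$ stays bounded.

For general convex bodies, Cohn \cite{cohn} and Groemer \cite{groemer} gave estimates which in the plane have error $O(j^{1/2})$. Bolle \cite{bolle89} lowered the exponent to $\frac25$ under a regularity assumption on the boundary. For smooth disks of positive curvature, classical lattice point estimates give the exponent $\frac13$, and Huxley's theorem \cite{huxley} gives $\frac{131}{416}+\varepsilon$. For the circle, Bolle \cite{bolle79,bolle84} showed that the error is at least a constant times $j^{1/4}$, and that this exponent is the right one. (We quote these results as they are reported in the surveys; none of them is used below.)

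\medskip
\noindent\textbf{Main results.} We show that, up to a constant factor, no convex disk is worse than the circle.

\begin{thm}\label{main1}
There is an absolute constant $C$ such that, for every convex disk $K$ and every positive integer $j$,
\[
\delta_L^j(K)\ge j-Cj^{1/4}\qquad\text{and}\qquad\vartheta_L^j(K)\le j+Cj^{1/4}.
\]
\end{thm}

For analytic disks we can identify the second term of the asymptotic expansion. Let $\LL$ be the space of lattices of determinant $1$, and put $e(t)=e^{2\pi it}$. Suppose that $K$ has area $1$ and a smooth boundary of positive curvature. Let $r(v)$ be the radius of curvature at the point with outer normal $v$. Take $\Gamma\in\LL$ and assign a \emph{phase} $\alpha_q\in\R/\Z$ to each primitive vector $q\in\Gamma$, subject to $\alpha_{-q}=\alpha_q$ if $K$ is centrally symmetric. For $v=nq$ with $n\ge1$ put
\[
b_v=\frac{\sqrt{r(v)}\,e(\frac38-n\alpha_q)+\sqrt{r(-v)}\,e(n\alpha_{-q}-\frac38)}{2\pi|v|^{3/2}},
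\qquad
\Phi_{\Gamma,\alpha}(x)=\sum_{v\in\Gamma\setminus\{0\}}b_v\,e(v\cdot x).
\]
The series defines a real periodic function which is locally in $L^2$. Let
\[
c_\pm(K)=\inf_{\Gamma,\alpha}\ \esssup_x\ \bigl(\pm\Phi_{\Gamma,\alpha}(x)\bigr).
\]

\begin{thm}\label{main2}
Let $K$ be a convex disk of area $1$ whose boundary is smooth and has positive curvature.
\begin{enumerate}[(a)]
\item There is $c>0$ such that $\delta_L^j(K)\le j-cj^{1/4}$ and $\vartheta_L^j(K)\ge j+cj^{1/4}$ for all large $j$.
\item If the boundary is analytic, then $0<c_\pm(K)<\infty$ and, as $j\to\infty$,
\[
\delta_L^j(K)=j-\bigl(c_+(K)+o(1)\bigr)j^{1/4},\qquad
\vartheta_L^j(K)=j+\bigl(c_-(K)+o(1)\bigr)j^{1/4}.
\]
\end{enumerate}
\end{thm}

Part (a) is a straightforward extension of Bolle's lower bound, and shows that Theorem~\ref{main1} is sharp. Part (b) applies in particular to the circle. We do not evaluate the constants $c_\pm$ numerically.

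\medskip
\noindent\textbf{Outline of the proof.} Let $\PP$ be the $SL_2(\R)$-invariant probability measure on $\LL$, and put
\[
D(K,\Lambda)=\sup_{p\in\R^2}\bigl|\card\{(p+\Lambda)\cap K\}-|K|\bigr|.
\]
Theorem~\ref{main1} is a consequence of the following estimate.

\begin{thm}\label{thm_disc}
There are absolute constants $C,c>0$ such that, for every convex disk $K$ with $|K|\ge1$ and every $t\ge1$,
\[
\PP\bigl\{\Lambda:\ D(K,\Lambda)>t\,|K|^{1/4}\bigr\}\le Ct^{-c}.
\]
\end{thm}

The order $|K|^{1/4}$ is known for the \emph{root mean square} over $p$, by Kendall \cite{kendall} and, for arbitrary disks with an average over rotations, by Podkorytov \cite{podkorytov}; see \cite{bt}. Packing and covering require the \emph{supremum} over $p$. We split the Fourier series of the counting function into dyadic blocks $|v|\asymp V$. A fourth moment of Gaussian size would bound the supremum of each block by $O(|K|^{1/4})$. We need to gain a further power of $V$, and we do so in three steps.

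\begin{enumerate}[(1)]
\item \emph{Four arcs} (Section~\ref{sub_linear}). Given four points on a convex arc, a divergence-free affine vector field can be tangent to the arc at the last three and transversal at the first. So small perturbations of the lattice decorrelate any four separated arcs, and the criterion of Gressman, Pierce, Roos and Yung \cite{gpry} gives a square function estimate.
\item \emph{Peaks} (Section~\ref{sub_peak}). High peaks of a block can occur only where its square function is far above its mean. This idea comes from the high--low method of Guth, Maldague and Wang \cite{gmw}.
\item \emph{Variance} (Sections~\ref{sub_moment} and \ref{sub_major}). The square function has small variance. For large $V$ we prove this by Fourier expansion along closed horocycles, a standard tool for affine lattices (see \cite{strombergsson}). For small $V$ we repeat step (1) on a finer scale.
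\end{enumerate}

Section~\ref{sec_prelim} fixes notation, Section~\ref{sec_disc} contains the proof of Theorem~\ref{thm_disc}, and Theorems~\ref{main1} and \ref{main2} are deduced in Section~\ref{sec_proofs}.

\section{Preliminaries}\label{sec_prelim}

We write $A\lesssim B$ for $A=O(B)$, and $\hat f(\xi)=\int f(x)e(-\xi\cdot x)\,dx$. Two standard facts are used often. The \emph{first derivative test} says that $|\int_I e(\theta)|\le1/\varepsilon$ if $\theta'$ is monotone and $|\theta'|\ge\varepsilon$ on the interval $I$. \emph{Bernstein's inequality} says that $\|f\|_\infty\lesssim\|f\|_2$ if $\hat f$ is supported in a ball of radius $O(1)$.

\subsection{Random lattices}

Expectation with respect to $\PP$ is denoted by $\EE$. The dual of a lattice in $\LL$ is its rotation by a right angle, so duality preserves $\PP$.

For $q\ne0$ let $q^\perp=(-q_2,q_1)$ and $q^\circ=q^\perp/|q|^2$. The lattices in $\LL$ containing $q$ as a primitive vector are $\Gamma(q,\tau)=\Z q+\Z(q^\circ+\tau q)$ with $0\le\tau<1$. The unfolding behind Siegel's mean value theorem \cite{siegel} reads, for measurable $\Psi\ge0$,
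\begin{equation}\label{eq_unfold}
\EE\sum_{q\in\Gamma\text{ primitive}}\Psi(q,\Gamma)=\frac6{\pi^2}\int_{\R^2}\int_0^1\Psi\bigl(q,\Gamma(q,\tau)\bigr)\,d\tau\,dq .
\end{equation}
Write each non-zero $v\in\Gamma$ as $n(v)q$, with $q$ primitive and $n(v)\ge1$. For $f\ge0$ and $N\ge2$ it follows that
\begin{equation}\label{eq_siegel}
\EE\sum_{v\ne0}f(v)=\int f,\qquad \EE\sum_{v\ne0,\ n(v)\le N}n(v)f(v)\lesssim\log N\int f .
\end{equation}
In particular, $\Gamma$ has a non-zero vector shorter than $\varepsilon$ with probability at most $\pi\varepsilon^2$. For a function $a$ on $\R^2$ we put
\[
\|a\|_\Gamma=\sup_x\Bigl|\sum_{v\in\Gamma\setminus\{0\}}a(v)e(v\cdot x)\Bigr|,
\qquad\text{so that}\qquad \EE\|a\|_\Gamma\le\int|a| .
\]

\subsection{Convex arcs}

Let $R\ge1$ and $V>0$. Let $\phi$ be a $C^2$ strictly convex function on a compact interval $I_0\subset[-R,R]$, with $|\phi|\le R$ and $|\phi'|\le3$, and put $p(s)=(s,\phi(s))$. Let $\psi$ be a smooth function supported in $Q=[-1,1]\times[\frac12,2]$. Implied constants may depend on bounds for $\psi$ and its derivatives, but never on $\phi$, $R$ or $V$. For an interval $I\subset I_0$ define
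\[
a_I(\xi)=\frac{\psi(\xi/V)}{V}\int_I e(-\xi\cdot p(s))\,ds,\qquad \mu_I=\frac{|I|}V,\qquad \mu=\frac RV .
\]
We write $t_\xi=\xi_1/\xi_2$, so that $|t_\xi|\le2$ on $VQ$. Let $\lambda_I(t)$ be the length of the interval of all $s\in I$ at which $ts+\phi(s)$ exceeds its minimum over $I$ by at most $1/V$. The next lemma is a form of Podkorytov's chord estimate \cite{podkorytov}.

\begin{lem}\label{lem_chord}
\begin{enumerate}[(a)]
\item $\bigl|\int_{I'}e(-\xi\cdot p(s))\,ds\bigr|\lesssim\lambda_I(t_\xi)$ for every $\xi\in VQ$ and every interval $I'\subset I$.
\item $\int_\R\lambda_I(t)^2\,dt\le8\mu_I$.
\item $\lambda_I(t)\le1/\bigl(V\dist(-t,\phi'(I))\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside the interval defining $\lambda_I(t)$, convexity gives $|t+\phi'|\ge1/(V\lambda_I(t))$. So (a) follows from the first derivative test. Part (c) is immediate.

For (b), let $s_0(t)$ be the point where the minimum is attained. For fixed $s\in I$, the excess at $s$ is a non-negative convex function of $t$ with derivative $s-s_0(t)$. Hence the integral of $|s-s_0(t)|$ over those $t$ for which the excess is at most $1/V$ does not exceed $2/V$. Integrating over $s\in I$ gives $\int\frac14\lambda_I^2\le2|I|/V$.
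\end{proof}

Consequently $\int|a_I|^2\lesssim\mu_I$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq_trivial}
\EE\|a_{I_0}\|_\Gamma\lesssim\sqrt{RV}.
\end{equation}

\subsection{Partitions of an arc}\label{sub_partition}

Let $0<\gamma<1$. An interval $I\subset I_0$ is \emph{$\gamma$-large} if $|I|\ge\gamma R$ and $|\phi'(I)|\ge\gamma$. Two intervals are \emph{$\gamma$-separated} if the gap between them contains two non-overlapping $\gamma$-large intervals.

The \emph{$\gamma$-partition} of an interval is obtained by cutting off shortest possible $\gamma$-large intervals from the left, until what remains is not $\gamma$-large. It has $O(1/\gamma)$ members, and each member $I$ satisfies $|I|\le\gamma R$ or $|\phi'(I)|\le\gamma$. Two members are \emph{far} if at least two others lie between them; they are then $\gamma$-separated. A member is \emph{wide} if $|\phi'(I)|>\sqrt\gamma$.

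A wide member has length at most $\gamma R$. Since $|\phi'(I_0)|\le6$, the wide members have total length at most $6\sqrt\gamma R$. The same bound holds if we partition several non-overlapping intervals and count all their wide members together.

\section{Lattice points in the translates of a convex disk}\label{sec_disc}

Most of this section is devoted to the following improvement of \eqref{eq_trivial}.

\begin{prop}\label{prop_block}
There is an absolute constant $c\in(0,\frac1{10})$ such that, for $1\le V\le R^{2/3}$,
\[
\PP\bigl\{\|a_{I_0}\|_\Gamma>R^{1/2}V^{-c}\bigr\}\lesssim V^{-c}.
\]
\end{prop}

We may assume that $V$ is large. Put
\[
\gamma=V^{-1/200},\qquad T=\gamma^{-5}=V^{1/40}.
\]
The members of the $\gamma$-partition of $I_0$ will be called \emph{pieces}.

Let $\Omega$ be the event that $\Gamma$ has no non-zero vector shorter than $V^{-1/2}$. Its probability is $1-O(1/V)$. A lattice in $\Omega$ has a fundamental parallelogram of diameter $O(V^{1/2})$. Hence it has $O(|S|)$ points in any convex set $S$ containing a disk of radius $V^{1/2}$.

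\subsection{Linearized sums}\label{sub_linear}

We shall replace $\Gamma$ by $\exp(X)\Gamma$, where $X=Y/(RV)$ and $Y$ is a traceless $2\times2$ matrix. We regard $Y$ as a point of $\R^3$ and let $|Y|$ be its Euclidean norm. Let $L$ and $U$ be parameters, to be chosen later, with $T\le L\le\sqrt{RV}$ and $U\ge T$. For an interval $I\subset I_0$ and $y\in\R^2$ define
\begin{align*}
N(v)&=\{s\in I_0:\ |\phi'(s)+t_v|\le1/L\},\\
b_I(v,Y)&=\frac{\psi(v/V)}V\int_{I\cap N(v)}e\bigl(-(v+Xv)\cdot p(s)\bigr)\,ds,\\
F_I(y,Y)&=\sum_{v\in\Gamma}b_I(v,Y)\,e(v\cdot y/V).
\end{align*}
The function $F_I$ is additive in $I$. In the variable $y$ it is periodic with respect to $V\Gamma^*$, where $\Gamma^*$ is the dual lattice. We write $\langle\cdot\rangle$ for the mean over a period.

\begin{lem}\label{lem_compare}
Let $\Gamma\in\Omega$. Then $|F_I|\lesssim RV$, and for $|X|\le1$,
\[
\sum_{v\in\Gamma}\bigl|b_I(v,Y)-a_I(\exp(X)v)\bigr|\lesssim L+|Y|^2 .
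\]
\end{lem}

\begin{proof}
There are $O(V^2)$ non-zero terms, each of size $O(R/V)$. This gives the first claim. Let $\varepsilon>0$ be a small absolute constant. If $|X|\ge\varepsilon/L$, then $|Y|^2\gtrsim RV$, and the second claim follows as well.

Let $|X|<\varepsilon/L$ and $\xi=\exp(X)v$. In a non-zero term we have $|t_\xi-t_v|\le1/(2L)$. By the first derivative test, deleting $I\setminus N(v)$ from the integral defining $a_I(\xi)$ costs $O(L/V^2)$. Replacing $\xi$ by $v+Xv$ in the exponential costs $O(RV|X|^2\cdot R/V)=O(|Y|^2/V^2)$. Replacing $\psi(\xi/V)$ by $\psi(v/V)$ costs $O(|Y|/V^2)$.
\end{proof}

As a function of $z=(y,Y)\in\R^5$, $F_I$ is a superposition of the characters
\begin{equation}\label{eq_char}
z\mapsto e\Bigl(\frac vV\cdot W_z\Bigl(\frac{p(s)}R\Bigr)\Bigr),\qquad W_z(x)=y-Y^{\mathsf T}x,
\end{equation}
where $v\in\Gamma\cap VQ$ and $s\in I\cap N(v)$. Their frequencies are $O(1)$. Note that $W_z$ runs through all divergence-free affine vector fields.

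\begin{lem}\label{lem_four}
Let $\beta>0$ be sufficiently small and $L\ge\beta^{-5}$. Let $I_1,\dots,I_4$ be pairwise $\beta$-separated. Then the product of $F_{I_1},\dots,F_{I_4}$, with any of the factors conjugated, is a superposition of characters $e(\zeta\cdot z)$ with $|\zeta|\gtrsim\beta^4$.
\end{lem}

\begin{proof}
Consider four characters \eqref{eq_char} belonging to points $s_1<s_2<s_3<s_4$. Put $p_i=p(s_i)/R$, $\phi_i'=\phi'(s_i)$, $\tau_i=(1,\phi_i')$ and $\nu_i=(-\phi_i',1)$. By the definition of $N(v)$, the frequency $\zeta$ of their product satisfies
\[
\zeta\cdot z=\sum_{i=1}^4c_i\,\nu_i\cdot W_z(p_i)+O(|z|/L),\qquad \tfrac12\le|c_i|\le2 .
\]
Let $\sigma_{ik}$ be the slope of the line $p_ip_k$, and let $\ell_{ik}(x)$ be the signed vertical height of $x$ above this line. The vector field $\ell_{ik}\tau_l$ has divergence $\phi_l'-\sigma_{ik}$. Therefore
\[
W=(\sigma_{34}-\phi_2')\,\ell_{23}\,\tau_4+(\phi_4'-\sigma_{23})\,\ell_{34}\,\tau_2
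\]
is divergence-free, and $W=W_z$ for some $z$ with $|z|\lesssim1$. We have $\nu_i\cdot W(p_i)=0$ for $i=2,3,4$, while
\[
\nu_1\cdot W(p_1)=(\sigma_{34}-\phi_2')\,\ell_{23}(p_1)\,(\phi_4'-\phi_1')+(\phi_4'-\sigma_{23})\,\ell_{34}(p_1)\,(\phi_2'-\phi_1').
\]
By convexity, all six factors are non-negative. By separation, $\sigma_{34}-\phi_2'\ge\beta$ and $\phi_4'-\phi_1'\ge\beta$. Moreover
\[
\ell_{23}(p_1)=\frac1R\int_{s_1}^{s_2}(\sigma_{23}-\phi'(s))\,ds\ge\beta^2,
\]
since the integrand is at least $\beta$ on the first of the two $\beta$-large intervals between $s_1$ and $s_2$. Thus $|\zeta\cdot z|\ge\frac12\beta^4-O(\beta^5)$.
\end{proof}

We use the following case of \cite[Theorem 1]{gpry}. If finitely many functions $f_i$ on a measure space satisfy $\int f_{i_1}f_{i_2}\overline{f_{i_3}f_{i_4}}=0$ whenever the four indices are distinct, then $\int|\sum f_i|^4\lesssim\int(\sum|f_i|^2)^2$.

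The members of a $\beta$-partition split into three classes of pairwise far members. So, in the situation of Lemma~\ref{lem_four}, every set $\J$ of members satisfies
\begin{equation}\label{eq_square}
\int\Bigl|\sum_{I\in\J}F_I\Bigr|^4\lesssim\int\Bigl(\sum_{I\in\J}|F_I|^2\Bigr)^2
\end{equation}
with respect to any finite measure that annihilates the characters given by that lemma.

For $k=2,3$ fix a function $w_k\asymp(1+|\cdot|)^{-20}$ on $\R^k$ of integral $1$, whose Fourier transform is supported in the unit ball. It can be obtained by convolving $(1+|\cdot|)^{-20}$ with a suitable non-negative Schwartz function. Put
\[
\A f=U^{-3}\int_{\R^3}f(Y)\,w_3(Y/U)\,dY,\qquad \|g\|=\bigl(\A\langle|g|^2\rangle\bigr)^{1/2}.
\]
If $U\ge\beta^{-5}$, then the measure $\A\langle\cdot\rangle$ annihilates the characters of Lemma~\ref{lem_four}.

\subsection{Peaks}\label{sub_peak}

A \emph{majorant} for a set $\J$ of pieces is a pair of non-negative measurable functions $g(y,Y)$ and $m(Y)$, with $g$ periodic in $y$ with respect to $V\Gamma^*$, such that
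\[
\sum_{I\in\J}|F_I|^2\le g+m .
\]

\begin{lem}\label{lem_peak}
Let $\Gamma\in\Omega$, let $(g,m)$ be a majorant for $\J$, and let $F=\sum_{I\in\J}F_I$.
\begin{enumerate}[(a)]
\item $\A\sup_y|F|^2\lesssim V\|g\|+T^5\A m$.
\item If $\J$ consists of one piece which is not wide, then $\A\sup_y|F|^2\lesssim\gamma^{1/4}V\|g\|+\A m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $G=\sum_{I\in\J}|F_I|^2$. Fix $Y_0$, and put
\[
\rho=\rho_{y_0}=w_2\Bigl(\frac{y-y_0}T\Bigr)w_3\Bigl(\frac{Y-Y_0}T\Bigr),\qquad
M=T^2\int m(Y)\,w_3\Bigl(\frac{Y-Y_0}T\Bigr)dY=\|m\rho\|_1 .
\]
Norms with a subscript are taken on $\R^5$. The functions $G\rho$ and $F^2\rho$ have frequencies $O(1)$. From
\[
\|G\rho\|_2^2\le\|G\rho\|_2\|g\rho\|_2+\|G\rho\|_\infty M
\]
and Bernstein's inequality we get $\|G\rho\|_2\lesssim\|g\rho\|_2+M$. The weight $\rho^2$ has frequencies $O(\gamma^5)$, so \eqref{eq_square} applies with $\beta=\gamma$ and gives
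\begin{equation}\label{eq_local}
\|F^2\rho\|_2\lesssim\|g\rho\|_2+M .
\end{equation}
Call $y_0$ \emph{bad} if $\|g\rho_{y_0}\|_2>M$. This depends only on the class of $y_0$ in the torus $\mathbb T=\R^2/V\Gamma^*$, whose area is $V^2$.

Let $|Y-Y_0|\le T$, and let $y^*$ be a point where $|F(\cdot,Y)|$ is largest. If some $y_0$ within distance $T$ of $y^*$ is not bad, then $|F(y^*,Y)|^2\lesssim M$, by \eqref{eq_local} and Bernstein's inequality on $\R^5$. Otherwise all these $y_0$ are bad, and Bernstein's inequality on $\R^2$ gives
\[
|F(y^*,Y)|^4\lesssim\int|F^2\rho_{y_0}|^2(y,Y)\,dy
\]
for each of them. They form a disk which embeds in $\mathbb T$, because no non-zero period is shorter than $V^{1/2}>2T$. So in either case
\[
\sup_y|F(y,Y)|^4\lesssim M^2+T^{-2}\int_{\{y_0\in\mathbb T\text{ bad}\}}\int|F^2\rho_{y_0}|^2(y,Y)\,dy\,dy_0 .
\]
Integrate over $Y$, and use \eqref{eq_local} for the bad $y_0$. This yields
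\begin{align*}
\int_{|Y-Y_0|\le T}\sup_y|F|^4\,dY&\lesssim T^3M^2+T^{-2}\int_{\mathbb T}\|g\rho_{y_0}\|_2^2\,dy_0\\
&\lesssim T^3M^2+V^2\int\langle g^2\rangle\,w_3\Bigl(\frac{Y-Y_0}T\Bigr)dY .
\end{align*}
Divide by $T^3$, take square roots, and apply $\A$ in the variable $Y_0$. Since $U\ge T$, convolving $w_3(\cdot/U)$ with $T^{-3}w_3(\cdot/T)$, or with the normalized indicator of the ball of radius $T$, changes it by a bounded factor only. The Cauchy--Schwarz inequality now gives (a).

(b) The vectors $v$ occurring in $F$ have $t_v$ in an interval of length $3\sqrt\gamma$. So their differences lie in a parallelogram $\Pi=-\Pi$ of area $O(\sqrt\gamma V^2)$ and width $\asymp\sqrt\gamma V$. Let $\theta$ be an affine image of a fixed bump function, equal to $1$ on $\Pi$ and supported in $2\Pi$. The kernel $k(y)=\sum_{u\in\Gamma}\theta(u)e(u\cdot y/V)$ satisfies $\langle|k|^2\rangle\lesssim\sqrt\gamma V^2$, and $\langle|k|\rangle\lesssim1$ by Poisson summation. Convolution with $k$ reproduces $|F|^2$. Hence $\sup_y|F|^2\lesssim\gamma^{1/4}V\langle g^2\rangle^{1/2}+m$.
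\end{proof}

\subsection{The variance of the square function}\label{sub_moment}

In this subsection $\langle\cdot\rangle$ denotes the mean over $x\in\R^2/\Gamma^*$.

\begin{lem}\label{lem_moment}
Let $R^{1/200}\le V\le R^{2/3}$, and let $\J$ be a fixed set of pieces. For each $\Gamma$ without non-zero vectors shorter than $1/V$ there are a $\Gamma^*$-periodic function $g_\Gamma\ge0$ and a number $m_\Gamma\ge0$ such that
\[
\sum_{I\in\J}\Bigl|\sum_{v\in\Gamma}a_I(v)e(v\cdot x)\Bigr|^2\le g_\Gamma(x)+m_\Gamma .
\]
If $g_\Gamma$ and $m_\Gamma$ are set equal to $0$ for all other lattices, then
\[
\EE\langle g_\Gamma^2\rangle\lesssim\gamma^{-1/100}\Bigl(\sum_{I\in\J}\mu_I^2+\mu\Bigr),\qquad \EE m_\Gamma\lesssim RV^{-1/4}.
\]
\end{lem}

\begin{proof}
All sums over $I$ run over $\J$. Let $H(\xi',\xi)=\sum_Ia_I(\xi')\overline{a_I(\xi)}$. The left-hand side equals $\sum_{u\in\Gamma}S(u)e(u\cdot x)$, where $S(u)=\sum_{v\in\Gamma}H(v+u,v)$.

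Write a non-zero $u$ as $\ell q$, with $\ell\ge1$ and $q$ primitive, and write $\Gamma=\Gamma(q,\tau)$. We need only consider
\begin{equation}\label{eq_range}
1/V\le|q|\le3V/\ell .
\end{equation}
For $k\in\Z$ put $h_k(r)=H(\xi+u,\xi)$ with $\xi=kq^\circ+rq$. This function vanishes unless $|k|\lesssim V^2$, and it is supported in an interval of length $O(V/|q|)$. By Poisson summation,
\[
S(u)=\sum_{k,r\in\Z}h_k(r+k\tau)=\sum_{k,n\in\Z}\hat h_k(n)\,e(kn\tau).
\]
Let $S'(u)$ be the sum of the terms with $kn\ne0$. The rest is
\begin{equation}\label{eq_rest}
S''(u)=\sum_{r\in\Z}h_0(r)-\hat h_0(0)+\sum_{k\in\Z}\hat h_k(0).
\end{equation}
We take $g_\Gamma=|\sum_{u\ne0}S'(u)e(u\cdot x)|$ and $m_\Gamma=S(0)+\sum_{u\ne0}|S''(u)|$.

\emph{Step 1: the divisor bound.} Each differentiation of $h_k$ costs a factor $O(R^2)$. Hence the terms with $|n|>R^3$ contribute $O(R^{-10})$ to $S'(u)$. For the other terms we group equal values of $kn$. A non-zero integer of size $R^{O(1)}$ has $O_\varepsilon(R^\varepsilon)$ divisors. By Parseval's identity for the periodization of $h_k$ and the Cauchy--Schwarz inequality,
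\[
\sum_n|\hat h_k(n)|^2\lesssim\frac V{|q|}\int|h_k|^2.
\]
Therefore \eqref{eq_unfold} gives
\begin{equation}\label{eq_main}
\EE\langle g_\Gamma^2\rangle\lesssim_\varepsilon1+R^\varepsilon\sum_{\ell\ge1}\sum_{k\ne0}\iint\frac V{|q|}\,|h_k(r)|^2\,dr\,dq,
\end{equation}
where $q$ is restricted by \eqref{eq_range}.

\emph{Step 2: the integral.} Write $\xi=\sigma(t,1)$ and $\xi'=\xi+u=\sigma'(t',1)$. Lemma~\ref{lem_chord}(a) gives
\[
|H(\xi',\xi)|\lesssim V^{-2}\Theta(t',t),\qquad \Theta(t',t)=\sum_I\lambda_I(t')\lambda_I(t).
\]
The map $(q,r,k)\mapsto(q,\xi)$, with $k$ real, preserves volume. Also $d\xi'=\ell^2dq$ for fixed $\xi$, and $\ell k=\det(\xi',\xi)=\sigma\sigma'(t'-t)$. So for fixed $k$ and $\ell$,
\[
dr\,dq=\frac{\sigma'}{\ell\,|t'-t|}\,d\sigma\,dt\,dt',\qquad \sigma'=\frac{\ell k}{\sigma(t'-t)} .
\]
Here $\sigma,\sigma'\in[V/2,2V]$, and $\ell|q|\ge\max\{|\sigma'-\sigma|,1/V\}$. As a function of $\sigma$, the difference $\sigma'-\sigma$ has derivative at most $-1$. Thus
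\[
\int\frac V{|q|}\cdot\frac{\sigma'}{\ell\,|t'-t|}\,d\sigma\lesssim\frac{V^2\log V}{|t'-t|}.
\]
For given $t,t'$ there are at most $8V^2|t'-t|/\ell$ admissible values $k\ne0$, and $\ell\le3V^2$. Hence the double sum in \eqref{eq_main} is $O(\log^2V)$ times the integral of $\Theta^2$ over $[-2,2]^2$.

By Lemma~\ref{lem_chord}(c), for given $t'$ all but $O(1)$ pieces satisfy $\lambda_I(t')\le1/(\gamma V)$. Therefore
\[
\Theta(t',t)^2\lesssim\sum_I\lambda_I(t')^2\lambda_I(t)^2+\gamma^{-3}V^{-2}\sum_I\lambda_I(t)^2 .
\]
By Lemma~\ref{lem_chord}(b), the integral is $O(\sum\mu_I^2+\mu)$. Since $V\ge R^{1/200}$, we have $R^\varepsilon\log^2V\lesssim\gamma^{-1/100}$ for a small absolute $\varepsilon$. This proves the estimate for $g_\Gamma$.

\emph{Step 3: the remaining terms.} By \eqref{eq_siegel}, $\EE S(0)\lesssim\mu$. The first two terms of \eqref{eq_rest} vanish unless $|t_q|\le2$, and they are $O(V^{-1}|q|^{-1}\sum_I\lambda_I(t_q)^2)$. Summing over $\ell\le3V/|q|$ and integrating over $q$, we find that they contribute $O(\mu\log V)$ to $\EE m_\Gamma$.

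For the last term let $f_I(x)=V\int_I\hat\psi\bigl(V(p(s)-x)\bigr)\,ds$, so that $\hat f_I=a_I$. Then
\[
\sum_I|f_I(x)|\lesssim f^*(x):=V\int_{I_0}\bigl(1+V|x-p(s)|\bigr)^{-10}ds,\qquad f^*\lesssim1,\qquad\int f^*\lesssim\mu .
\]
Since $k=q^\perp\cdot\xi$, Poisson summation in $k$ and Parseval's identity give
\[
\sum_k\hat h_k(0)=\sum_{n\in\Z}\sum_I\int f_I(x)\overline{f_I(x-nq^\perp)}\,e(-u\cdot x)\,dx .
\]
The term $n=0$ is the Fourier transform of $\sum_I|f_I|^2$ at $u$. This transform is supported in $3VB^2$ and has $L^2$ norm $O(\sqrt\mu)$. By \eqref{eq_siegel} it contributes $O(V\sqrt\mu)$.

A term with $n\ne0$ is $O(\Psi(nq^\perp))$, where $\Psi(x)=\int f^*(x')f^*(x'-x)\,dx'$. Sum over $\ell$ and substitute $x=nq^\perp$. The contribution of these terms is then bounded by a constant times
\[
\int_{1/V\le|q|\le3V}\frac V{|q|}\sum_{n\ne0}\Psi(nq^\perp)\,dq\lesssim V\log V\int\frac{\Psi(x)}{|x|}\,dx
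\lesssim\frac{\log V}V\iint_{I_0^2}\frac{ds\,ds'}{|s-s'|+1/V}\lesssim\mu\log^2R .
\]
In our range of $V$, both $V\sqrt\mu$ and $\mu\log^2R$ are $O(RV^{-1/4})$.
\end{proof}

\subsection{Majorants}\label{sub_major}

\begin{lem}\label{lem_major}
The parameters can be chosen with $L+U^2\le2R^{3/10}$ so that the following holds with probability $1-O(\gamma^{1/200})$. The lattice $\Gamma$ lies in $\Omega$, and the pieces split into sets $\J_0,\J_1,\dots,\J_k$, where $k\lesssim\gamma^{-11/100}$ and each of $\J_1,\dots,\J_k$ consists of one piece which is not wide. These sets have majorants $(g_i,m_i)$ with
\[
\|g_0\|\lesssim\gamma^{1/30}\mu,\qquad\sum_{i\ge1}\|g_i\|\lesssim\gamma^{-1/50}\mu,\qquad\sum_{i\ge0}\A m_i\lesssim RV^{-1/5}.
\]
\end{lem}

\begin{proof}
\emph{Case 1: $V\ge R^{1/200}$.} Take $L=U=T$. The pieces with $\mu_I>\gamma^{1/10}\mu$ form $\J_1,\dots,\J_k$, and all others form $\J_0$. Then $k\le2\gamma^{-1/10}$, and every wide piece is in $\J_0$.

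Let $\Gamma\in\Omega$. For $|X|\le1$, Lemma~\ref{lem_moment} applies to $\J_i$ and the lattice $\Gamma'=\exp(X)\Gamma$. By Lemma~\ref{lem_compare} we may take
\[
g_i=2g_{\Gamma'}\bigl(\exp(-X^{\mathsf T})y/V\bigr),\qquad m_i=2m_{\Gamma'}+C\gamma^{-1}(L+|Y|^2)^2 .
\]
For $|X|>1$ we have $|F_I|\lesssim RV\le|Y|$, and we take $g_i=0$ and $m_i=C\gamma^{-1}|Y|^2$.

For each fixed $Y$, the lattice $\Gamma'$ has the same distribution as $\Gamma$. Also $\mu\ge V^{1/2}$. So Lemma~\ref{lem_moment} and Fubini's theorem give
\[
\EE\one_\Omega\|g_0\|\lesssim\gamma^{9/200}\mu,\qquad
\EE\one_\Omega\sum_{i\ge1}\|g_i\|\lesssim\gamma^{-1/200}\mu,\qquad
\EE\one_\Omega\sum_{i\ge0}\A m_i\lesssim\gamma^{-1/10}RV^{-1/4}.
\]
Now apply Markov's inequality, losing a factor $\gamma^{-1/100}$ in each bound.

\emph{Case 2: $V<R^{1/200}$.} Take $\beta=V^{-6}$, $U=\beta^{-5}=V^{30}$ and $L=V^{33}$. Divide each piece $I$ further by its $\beta$-partition, whose members we denote by $J$.

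By \eqref{eq_siegel}, $\EE\sum_{v\in\Gamma\cap VQ}|N(v)|\lesssim V^2R/L$. So, apart from an event of probability $O(1/V)$, we have $\Gamma\in\Omega$ and $|N(v)|\le R/U$ for all $v\in\Gamma\cap VQ$. The factor $e(-Xv\cdot p(s))$ then has total variation $O(|Y|/U)$ on $N(v)$. Integration by parts and Lemma~\ref{lem_chord}(a) give
\begin{equation}\label{eq_eta}
|F_J|^2\lesssim(1+|Y|/U)^2\eta_J,\qquad \eta_J=\Bigl(\frac1V\sum_v\lambda_J(t_v)\Bigr)^2,
\end{equation}
where the sum runs over those $v\in\Gamma\cap VQ$ for which $N(v)$ meets $J$.

Suppose that $J$ is not wide in its $\beta$-partition. Any two of these vectors then satisfy $|\det(v,v')|\le4V^2(V^{-3}+2/L)<1$, so they are parallel. Their number is therefore at most $4n(v)$, for each $v$ among them. On $\Omega$ we have $n(v)\le V^2$. The Cauchy--Schwarz inequality, \eqref{eq_siegel} and Lemma~\ref{lem_chord}(b) give $\EE\one_\Omega\eta_J\lesssim\mu_J\log V$.

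For wide $J$, the same argument with the crude count $O(V^2)$ gives $\EE\one_\Omega\eta_J\lesssim V^2\mu_J$. By Section~\ref{sub_partition}, all wide $J$ together contribute $O(V^2\sqrt\beta\,\mu)=O(\mu/V)$.

Put $\eta_I=\sum_{J\subset I}\eta_J$. The wide pieces have total length $O(\sqrt\gamma R)$. By Markov's inequality we may thus assume, with the stated probability, that
\[
\sum_I\eta_I\le\gamma^{-1/100}\mu,\qquad\sum_{I\text{ wide}}\eta_I\le\gamma^{1/10}\mu .
\]
Let the pieces with $\eta_I>\gamma^{1/10}\mu$ form $\J_1,\dots,\J_k$, and let the others form $\J_0$. Then $k\le\gamma^{-11/100}$, and again every wide piece is in $\J_0$.

Let $Z_I$ be the sum of $F_J\overline{F_{J'}}$ over all ordered pairs of far members $J,J'$ of the $\beta$-partition of $I$. It is real, and by \eqref{eq_eta},
\[
\bigl||F_I|^2-Z_I\bigr|\le5\sum_{J\subset I}|F_J|^2\lesssim(1+|Y|/U)^2\eta_I .
\]
Inequality \eqref{eq_square} for the measure $\A\langle\cdot\rangle$ gives $\bigl\||F_I|^2\bigr\|\lesssim\eta_I$. Hence $\|Z_I\|\lesssim\eta_I$.

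If the pieces $I$ and $I'$ are far, then every term of $Z_IZ_{I'}$ involves four pairwise $\beta$-separated intervals. So $\A\langle Z_IZ_{I'}\rangle=0$ by Lemma~\ref{lem_four}. It follows that
\[
g_i=\Bigl|\sum_{I\in\J_i}Z_I\Bigr|,\qquad m_i=C(1+|Y|/U)^2\sum_{I\in\J_i}\eta_I
\]
is a majorant for $\J_i$ with $\|g_i\|^2\lesssim\sum_{I\in\J_i}\eta_I^2$. In particular $\|g_0\|^2\lesssim\gamma^{9/100}\mu^2$. Both $\sum_{i\ge1}\|g_i\|$ and $\sum_i\A m_i$ are $O(\gamma^{-1/100}\mu)$. These bounds imply the stated ones.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop_block} and Theorem~\ref{thm_disc}}

\begin{proof}[Proof of Proposition~\ref{prop_block}]
Suppose that $\Gamma$ is as in Lemma~\ref{lem_major}. By Lemma~\ref{lem_peak} and the Cauchy--Schwarz inequality,
\begin{align*}
\A\sup_y|F_{I_0}|^2&\lesssim V\|g_0\|+T^5\A m_0+k\sum_{i\ge1}\bigl(\gamma^{1/4}V\|g_i\|+\A m_i\bigr)\\
&\lesssim R\bigl(\gamma^{1/30}+\gamma^{12/100}+V^{1/8-1/5}\bigr)\lesssim R\gamma^{1/30}.
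\end{align*}
For $|Y|\le U$, Lemma~\ref{lem_compare} gives $\|a_{I_0}\|_{\exp(X)\Gamma}\le\sup_y|F_{I_0}|+O(R^{3/10})$. Hence the inequality
\[
\|a_{I_0}\|_{\exp(X)\Gamma}>R^{1/2}\gamma^{1/100}
\]
holds for a proportion $O(\gamma^{1/75})$ of the ball $|Y|\le U$. Average over $\Gamma$ and use the invariance of $\PP$. We obtain
\[
\PP\{\|a_{I_0}\|_\Gamma>R^{1/2}\gamma^{1/100}\}\lesssim\gamma^{1/200},
\]
which proves the proposition with $c=1/40000$.
\end{proof}

Fix a smooth probability density $\kappa$ supported in $B^2$. Fix also a smooth radial function $\theta$, equal to $1$ for $|\xi|\le\frac65$ and to $0$ for $|\xi|\ge\frac95$, and let $\chi(\xi)=\theta(\xi)-\theta(2\xi)$. Below, $V$ runs through the integer powers of $2$.

\begin{lem}\label{lem_tail}
Let $R\ge1$ and $\omega=\frac1{100}R^{-3/5}$. Let $K\subset RB^2$ be a convex disk with smooth boundary of positive curvature, and put $a^V(\xi)=\chi(\xi/V)\hat\kappa(\omega\xi)\hat\one_K(\xi)$. Then
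\[
\EE\|a^V\|_\Gamma\lesssim(\sqrt{RV}+1)(1+\omega V)^{-20},
\]
and for every $V_0\ge1$,
\[
\PP\Bigl\{\sum_{V>V_0}\|a^V\|_\Gamma>CR^{1/2}V_0^{-c}\Bigr\}\lesssim V_0^{-c}.
\]
All constants are absolute.
\end{lem}

\begin{proof}
Split $\chi$ into a bounded number of smooth functions, each supported in a rotated copy of $Q$. By rotation invariance it suffices to treat one supported in $Q$.

Integration in the second variable expresses $2\pi i\xi_2\hat\one_K(\xi)$ as the difference of two integrals $\int e(-\xi\cdot p(s))\,ds$, along the lower and the upper boundary of $K$. The second is the complex conjugate of the first with $K$ replaced by $-K$, and conjugation preserves $\|\cdot\|_\Gamma$. So we need only consider the lower boundary.

By the first derivative test, the parts with $|\phi'|>3$ contribute $O(V^{-2}(1+\omega V)^{-20})$ to $a^V$. The norm $\|\cdot\|_\Gamma$ of this contribution has expectation $O((1+\omega V)^{-20})$. The remaining part is $(1+\omega V)^{-20}a_{I_0}$, for a function $\psi$ all of whose derivatives are bounded uniformly. Now \eqref{eq_trivial} gives the first claim.

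For the second claim, apply Proposition~\ref{prop_block} when $V_0<V\le R^{2/3}$, and Markov's inequality to the parts with $|\phi'|>3$. For $V>R^{2/3}$ we have $\omega V\gtrsim V^{1/10}$, so $\EE\|a^V\|_\Gamma\lesssim R^{1/2}V^{-3/2}$, and Markov's inequality again suffices.
\end{proof}

With $\kappa_\omega=\omega^{-2}\kappa(\cdot/\omega)$ and $\Gamma=\Lambda^*$, Poisson summation gives
\begin{equation}\label{eq_poisson}
\sum_{l\in\Lambda}(\one_K*\kappa_\omega)(x+l)=|K|+\sum_V\sum_{v\in\Gamma}a^V(v)e(v\cdot x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_disc}]
By John's theorem and the invariance of $\PP$, we may assume that $\frac R4B^2\subset K\subset\frac R2B^2$, where $1\le R\asymp|K|^{1/2}$. Approximate $(1\pm8\omega/R)K$ by smooth disks $K_\pm\subset RB^2$ of positive curvature, so closely that
\[
\one_{K_-}*\kappa_\omega\le\one_K\le\one_{K_+}*\kappa_\omega,\qquad |K_+|-|K_-|\lesssim R^{2/5}.
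\]
By \eqref{eq_poisson}, $D(K,\Lambda)$ is at most $O(R^{2/5})$ plus the sums $\sum_V\|a^V\|_\Gamma$ for $K_+$ and $K_-$.

Let $t\ge2$. Except with probability $O(t^{-2})$, all terms with $V<1/t$ vanish. The terms with $1/t\le V\le t$ have total expectation $O(\sqrt{Rt})$, so their sum is at most $tR^{1/2}$ except with probability $O(t^{-1/2})$. By Lemma~\ref{lem_tail}, the terms with $V>t$ add up to $O(R^{1/2})$ except with probability $O(t^{-c})$. Rescaling $t$ by a constant completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

\subsection{Proof of Theorem~\ref{main1}}

By Theorem~\ref{thm_disc} there is an absolute constant $t$ such that every convex disk $K$ of area at least $1$ has a lattice $\Lambda\in\LL$ with $D(K,\Lambda)\le t|K|^{1/4}$.

Let $j$ exceed a suitable absolute constant. If we dilate $K$ to area $j-2tj^{1/4}$, such a lattice gives a $j$-fold packing of this density. If we dilate it to area $j+2tj^{1/4}$, such a lattice gives a $j$-fold covering of this density. For bounded $j$ the theorem follows from $\delta_L^j(K)\ge0$ and from $\vartheta_L^j(K)\le j\vartheta_L^1(K)\lesssim j$. \qed

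\subsection{Lower bounds for smooth disks}

From now on $K$ is as in Theorem~\ref{main2}, and constants may depend on $K$. We place the origin in the interior of $K$, at its centre if it has one. Let $h$ be the support function of $K$. For $\Lambda\in\LL$ put
\[
E_{R,\Lambda}(x)=\card\{(x+\Lambda)\cap RK\}-R^2 .
\]
This function has mean zero, and its Fourier coefficient at a non-zero $v\in\Gamma=\Lambda^*$ is $\hat\one_{RK}(v)$. The classical stationary phase formula \cite{herz} states that, for $R|\xi|\ge1$,
\begin{equation}\label{eq_herz}
\hat\one_{RK}(\xi)=R^{1/2}\,\frac{\sqrt{r(\xi)}\,e(\frac38-Rh(\xi))+\sqrt{r(-\xi)}\,e(Rh(-\xi)-\frac38)}{2\pi|\xi|^{3/2}}+O\bigl(R^{-1/2}|\xi|^{-5/2}\bigr).
\end{equation}
Thus $R^{-1/2}E_{R,\Lambda}$ is modelled by $\Phi_{\Gamma,\alpha}$ with $\alpha_q=Rh(q)$. Series of this kind also describe the error term in the work of Bleher \cite{bleher}.

\begin{lem}\label{lem_lower}
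For either sign, the quantity
\[
\liminf_{R\to\infty}\ \inf_{\Lambda\in\LL}\ R^{-1/2}\esssup(\pm E_{R,\Lambda})
\]
is positive and finite, and it is at least $c_\pm(K)$.
\end{lem}

\begin{proof}
Finiteness follows from Theorem~\ref{thm_disc}. Suppose that $\pm E_{R,\Lambda}\le M$ almost everywhere. Then $M\mp E_{R,\Lambda}$ is non-negative and has mean $M$. So $|\hat\one_{RK}(v)|\le M$ for all non-zero $v\in\Gamma$.

Let $s=R(h(\xi)+h(-\xi))$. The numerator in \eqref{eq_herz} has modulus $\gtrsim\dist(s-\frac14,\Z)$. The numbers $s-\frac14$ and $2s-\frac14$ cannot both be closer than $\frac1{12}$ to an integer. Hence, for a suitable constant $C_K$,
\[
\max\{|\hat\one_{RK}(\xi)|,|\hat\one_{RK}(2\xi)|\}\gtrsim R^{1/2}|\xi|^{-3/2}\qquad\text{if }R|\xi|\ge C_K .
\]
Let $v$ be a shortest non-zero vector of $\Gamma$, so that $|v|\le2$. Let $\xi$ be its least positive multiple of length at least $C_K/R$. We obtain $M\gtrsim R^{1/2}\max\{|v|,1/R\}^{-3/2}$. This proves positivity. It also shows that $|v|\gtrsim1$ if $M=O(R^{1/2})$ and $R$ is large.

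Take sequences $R_i\to\infty$ and $\Lambda_i$ realizing the lower limit, and call this limit $M_0$. By Mahler's compactness theorem and a diagonal argument, we may assume that $\Lambda_i^*=A_i\Gamma$ with $A_i$ tending to the identity, and that $R_ih(A_iq)\to\alpha_q$ modulo $1$ for every primitive $q\in\Gamma$. By \eqref{eq_herz}, the Fourier coefficients of $R_i^{-1/2}E_{R_i,\Lambda_i}$ tend to those of $\Phi_{\Gamma,\alpha}$. So every Fej\'er mean of $\pm\Phi_{\Gamma,\alpha}$ is at most $M_0$. Hence $\pm\Phi_{\Gamma,\alpha}\le M_0$ almost everywhere.
\end{proof}

\subsection{Prescribing the phases}

We now assume that the boundary of $K$ is analytic. Then $h$ is analytic on $\R^2\setminus\{0\}$. Call a set of primitive vectors \emph{admissible} if it is finite and, in the centrally symmetric case, contains no pair $\pm q$.

\begin{lem}\label{lem_equi}
Let $q$ run through an admissible subset of a lattice, and let $A$ be Haar distributed in a bounded open subset of $SL_2(\R)$. As $R\to\infty$, the numbers $Rh(Aq)$ modulo $1$ become uniformly distributed, independent of each other, and independent of $A$.
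\end{lem}

\begin{proof}
A non-constant analytic function maps Haar measure to an absolutely continuous measure. By Weyl's criterion and the Riemann--Lebesgue lemma, it therefore suffices to show that $\sum_qk_qh(Aq)$ is constant on $SL_2(\R)$ only if all $k_q$ vanish. We put $k_q=0$ outside the given set.

Let $A$ be the rotation by an angle $\varphi$ followed by $\operatorname{diag}(\lambda,1/\lambda)$, and let $(x_q,y_q)$ be the rotated vector $q$. Letting $\lambda\to\infty$ gives $\sum_qk_qh(x_q,0)=0$ for all $\varphi$. As a function of $\varphi$, the term $h(x_q,0)$ has a corner where $x_q=0$, and only the term $h(x_{-q},0)$ can cancel it. Hence $k_q+k_{-q}=0$. This settles the symmetric case.

In the other case, $h(x,y)-h(-x,-y)=xf(y/x)$ for $x\ne0$, where $f$ is analytic and not affine. So $f^{(n)}(0)\ne0$ for some $n\ge2$. Take one $q$ from each pair $\pm q$ and compare the coefficients of $\lambda^{1-2n}$. We get $\sum_qk_qy_q^n/x_q^{n-1}=0$ whenever no $x_q$ vanishes. The terms have poles at different angles, so all $k_q$ vanish.
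\end{proof}

\begin{lem}\label{lem_upper}
For either sign,
\[
\limsup_{R\to\infty}\ \inf_{\Lambda\in\LL}\ R^{-1/2}\sup(\pm E_{R,\Lambda})\le c_\pm(K).
\]
\end{lem}

\begin{proof}
We treat the sign $+$; the other case is the same with the inequalities reversed. Fix $\varepsilon>0$, and choose $\Gamma_0$ and $\alpha^0$ with $\Phi_{\Gamma_0,\alpha^0}\le c_++\varepsilon$ almost everywhere. We group the terms of $\Phi_{\Gamma,\alpha}$ by lattice lines $\Z q$. The series on each line converges absolutely.

\emph{Step 1: random phases.} Suppose that the phases on different lines are independent random variables, with arbitrary distributions. Consider the terms with $V\le|v|<2V$ on any set of lines, and subtract their expectation. The line $\Z q$ contributes $O(V^{-1/2}/|q|)$, and the squares of these bounds add up to $O(V^{-1}\log(2+V))$. The maximum modulus of the resulting trigonometric polynomial is at most twice its maximum on a net of $O(1+V^2)$ points. By Hoeffding's inequality, its expected maximum modulus is therefore
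\begin{equation}\label{eq_hoeff}
O\bigl(V^{-1/2}\log(2+V)\bigr),
\end{equation}
uniformly for $\Gamma$ in a compact set.

\emph{Step 2: finitely many lines.} Let $\varrho$ be an even probability density on $\R^2$ with $\hat\varrho$ supported in $B^2$, and let $N$ be large. On each line of $\Gamma_0$ choose a generator $q$, and put
\[
\alpha_{\pm q}=\alpha^0_{\pm q}+q\cdot y_q/N,
\]
where the $y_q$ are independent with density $\varrho$. The expectation of $b_v$ is $\hat\varrho(v/N)$ times its value at $\alpha^0$. So the expectation of the series is a convolution of $\Phi_{\Gamma_0,\alpha^0}$ with a probability density. It is at most $c_++\varepsilon$, and it involves only lines with $|q|\le N$.

Let $\Phi'$ be the part of the random series on these lines. As $N\to\infty$, each fixed dyadic block of $\Phi'$ minus its expectation tends to $0$ in mean. By \eqref{eq_hoeff} and dominated convergence, if $N$ is large then some choice of these finitely many phases gives $\Phi'\le c_++2\varepsilon$ everywhere. By continuity, $\Phi'<c_++3\varepsilon$ for all nearby phases and all lattices $A\Gamma_0$ with $A$ in a small neighbourhood $\mathcal U$ of the identity. Here lines and phases are carried along by $A$. We may assume that $A\mapsto A\Gamma_0$ is injective on $\mathcal U$.

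\emph{Step 3: an event of positive probability.} Now give $A\in\mathcal U$ the measure induced by $\PP$. Let all phases be uniform and independent, apart from the relation required in the symmetric case. If $N$ was taken large enough, then by \eqref{eq_hoeff} the part of the series on the remaining lines is continuous and of modulus less than $\varepsilon$ with probability at least $\frac12$, for each $A$. So there is an event of measure $p_0>0$ on which $\Phi_{A\Gamma_0,\alpha}$ is continuous and less than $c_++4\varepsilon$.

For a continuous periodic function, the smooth partial sums with weights $\theta(v/V_0)$ converge uniformly. Hence, for every large power of two $V_0$, the open condition
\begin{equation}\label{eq_open}
\max_x\sum_{v\in A\Gamma_0\setminus\{0\}}\theta(v/V_0)\,b_v\,e(v\cdot x)<c_++4\varepsilon
\end{equation}
holds with measure at least $p_0/2$. It involves only finitely many phases. Note that $p_0$ does not depend on $V_0$.

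\emph{Step 4: the true phases.} Apply Lemma~\ref{lem_tail} to a dilate $R'K$, with a radius parameter comparable to $R$. We choose $R'=R+O(R^{-3/5})$ such that $\one_{RK}\le\one_{R'K}*\kappa_\omega$. Fix $V_0$ so large that, for all large $R$, the blocks $V>V_0$ in \eqref{eq_poisson} add up to at most $\varepsilon R^{1/2}$ outside a set of lattices of measure $p_0/8$.

By Lemma~\ref{lem_equi}, for large $R$ the phases $R'h(Aq)$ satisfy \eqref{eq_open} on a set of measure at least $p_0/4$. So some $\Gamma=A\Gamma_0$ has both properties. For $\Lambda=\Gamma^*$, formulas \eqref{eq_poisson} and \eqref{eq_herz} give
\[
\sup E_{R,\Lambda}\le\bigl(c_++5\varepsilon+o(1)\bigr)R^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

After a dilation, a lattice arrangement of density $R^2$ consists of the translates of $RK$ by some $\Lambda\in\LL$. If it is a $j$-fold packing, then $E_{R,\Lambda}\le j-R^2$ almost everywhere. If it is a $j$-fold covering, then $-E_{R,\Lambda}\le R^2-j$. Conversely, if one of these inequalities holds everywhere, then the arrangement is a $j$-fold packing or a $j$-fold covering, respectively.

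By Theorem~\ref{main1} we need only consider densities $R^2=j+O(j^{1/4})$, for which $R^{1/2}\sim j^{1/4}$. Lemma~\ref{lem_lower} now gives (a). It also shows that $c_\pm(K)$ is finite and that
\[
\liminf_{j\to\infty}\frac{j-\delta_L^j(K)}{j^{1/4}}\ge c_+(K),\qquad
\liminf_{j\to\infty}\frac{\vartheta_L^j(K)-j}{j^{1/4}}\ge c_-(K).
\]
In the analytic case, apply Lemma~\ref{lem_upper} with $R^2=j\mp(c_\pm(K)+\varepsilon)j^{1/4}$. This gives the matching upper limits. Finally, $c_\pm(K)>0$ by (a). \qed

\begin{thebibliography}{99}

\bibitem{bleher} P.~M.~Bleher, On the distribution of the number of lattice points inside a family of convex ovals, \emph{Duke Math. J.} 67 (1992), 461--481.

\bibitem{bolle79} U.~Bolle, Dichteabsch\"atzungen f\"ur mehrfache gitterf\"ormige Kugelanordnungen im $\R^m$, \emph{Studia Sci. Math. Hungar.} 14 (1979), 51--68.

\bibitem{bolle84} U.~Bolle, \"Uber die Dichte mehrfacher gitterf\"ormiger Kreisanordnungen in der Ebene, \emph{Studia Sci. Math. Hungar.} 19 (1984), 275--284.

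\bibitem{bolle89} U.~Bolle, On the density of multiple packings and coverings of convex discs, \emph{Studia Sci. Math. Hungar.} 24 (1989), 119--126.

\bibitem{bt} L.~Brandolini and G.~Travaglini, Fourier analytic techniques for lattice point discrepancy, arXiv:1909.03439.

\bibitem{bmp} P.~Brass, W.~Moser and J.~Pach, \emph{Research Problems in Discrete Geometry}, Springer, 2005.

\bibitem{cohn} M.~J.~Cohn, Multiple lattice covering of space, \emph{Proc. London Math. Soc.} (3) 32 (1976), 117--132.

\bibitem{lagerungen} L.~Fejes T\'oth, G.~Fejes T\'oth and W.~Kuperberg, \emph{Lagerungen: Arrangements in the Plane, on the Sphere, and in Space}, Springer, 2023.

\bibitem{gpry} P.~T.~Gressman, L.~B.~Pierce, J.~Roos and P.-L.~Yung, A new type of superorthogonality, \emph{Proc. Amer. Math. Soc.} 152 (2024); arXiv:2212.08956.

\bibitem{groemer} H.~Groemer, Multiple packings and coverings, \emph{Studia Sci. Math. Hungar.} 21 (1986), 189--200.

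\bibitem{gmw} L.~Guth, D.~Maldague and H.~Wang, Improved decoupling for the parabola, \emph{J. Eur. Math. Soc.} 26 (2024), 875--917.

\bibitem{herz} C.~S.~Herz, Fourier transforms related to convex sets, \emph{Ann. of Math.} 75 (1962), 81--92.

\bibitem{huxley} M.~N.~Huxley, Exponential sums and lattice points III, \emph{Proc. London Math. Soc.} (3) 87 (2003), 591--609.

\bibitem{kendall} D.~G.~Kendall, On the number of lattice points inside a random oval, \emph{Quart. J. Math. Oxford} 19 (1948), 1--26.

\bibitem{podkorytov} A.~N.~Podkorytov, The asymptotic of a Fourier transform on a convex curve, \emph{Vestnik Leningrad Univ. Math.} 24 (1991), 57--65.

\bibitem{siegel} C.~L.~Siegel, A mean value theorem in geometry of numbers, \emph{Ann. of Math.} 46 (1945), 340--347.

\bibitem{sriamorn} K.~Sriamorn, Multiple lattice packings and coverings of the plane with triangles, arXiv:1412.5096.

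\bibitem{strombergsson} A.~Str\"ombergsson, An effective Ratner equidistribution result for $SL(2,\R)\ltimes\R^2$, \emph{Duke Math. J.} 164 (2015), 843--902.

\end{thebibliography}

\end{document}
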